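\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Int}{\operatorname{Int}}

\title{Reeb spaces of real analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Reeb space of a map is obtained by collapsing each connected
component of each fiber to a point. Let $M$ and $N$ be closed connected
real analytic manifolds with $2\le\dim N\le\dim M-2$. We prove that a
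continuous map $M\to N$ is homotopic to a real analytic open surjection
with connected fibers if and only if it is surjective on fundamental
groups. We also prove that every continuous surjection with connected
fibers is a uniform limit of such maps. Thus Walsh's theorems on monotone
and open maps hold in the real analytic category in these dimensions,
and we determine which $N$ are Reeb spaces of real analytic maps on $M$.
Finally, we show that the statement fails for generic smooth maps, and
that it fails if $N$ is replaced by a suitable contractible polyhedron.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper contains three theorems motivated by the realization problem
for \emph{Reeb spaces}, the spaces of connected components of fibers
(see \S\ref{s2}). The starting point is a theorem of Saeki
\cite[Theorem~6.1]{Sa}. Let $M$ be a closed connected manifold of
dimension $m\ge2$. Then every $\pi_1$--surjective map from $M$ to a
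finite connected graph without loops is homotopic to the quotient map
onto the Reeb space of a smooth function on $M$. We ask for such a
theorem in higher dimensions and for real analytic maps. The flat
functions and thick level sets used in \cite{Sa} are then unavailable.

The main theorem (Theorem~\ref{main}) gives the answer when the Reeb
space is a closed manifold $N$ of dimension $n$, with $2\le n\le m-2$.
\emph{Every $\pi_1$--surjective map $M\to N$ is homotopic to a real
analytic open surjection all of whose fibers are connected.} The
hypothesis on $\pi_1$ is necessary. Moreover, every continuous surjection
with connected fibers is a uniform limit of such analytic maps. For
example, every element of $\pi_m(S^n)$ has such a representative, and
every simply connected $N$ is the Reeb space of an analytic map on
every $M$.

For continuous maps these statements are due to Walsh \cite{Wa}. For
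smooth maps to surfaces, Saeki \cite{Sa06} eliminated definite folds, and
Gay and Kirby \cite{GK} constructed generic maps with connected fibers.
That approach cannot extend to all dimensions: for each value of $m-n$
there is a manifold on which \emph{every} generic map to $S^n$ has a
definite fold (Proposition~\ref{generic}). So our maps cannot, in general,
be obtained by approximating a generic smooth map. Earlier real algebraic
realization results, such as \cite{K1,K2,Sav}, treat graphs or special
fold maps, on manifolds constructed for the purpose.

The second theorem (Theorem~\ref{cusp}) removes the obstruction, which
comes from the tangent bundle. It says that $M$ has an injective analytic
map into a Euclidean space, with cusps in codimension two, whose tangent
planes form \emph{any} prescribed bundle of rank $m$ with the correct
first Stiefel--Whitney class. We construct our maps as restrictions of
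analytic maps defined near such a singular model of $M$.

The third theorem (Theorem~\ref{poly}) shows that the analytic theory
differs from the continuous one for singular targets. There is a
contractible polyhedron of pure dimension three that is not the Reeb
space of any real analytic map on a closed simply connected manifold.

In \S\ref{s2} we fix terminology and pose the problems. In \S\ref{s3} we
prove the second theorem, using the transfer in $KO$--theory. In
\S\ref{s4} we prove the main theorem. Its geometric step is
Lemma~\ref{join}, an explicit modification that joins components of
fibers without creating new ones. The negative results are in
\S\ref{s5}.

The word ``analytic'' always means real analytic, and ``smooth'' means
$C^\infty$.

\section{Reeb spaces and monotone maps}\label{s2}

Let $f:M\to Y$ be a continuous map from a closed connected manifold to a
manifold. Its \emph{Reeb space} $W_f$ is the quotient of $M$ whose points
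are the connected components of the fibers of $f$. We write
$f=\bar f\circ q_f$, where $q_f:M\to W_f$ is the quotient map.

A continuous map between compact metric spaces is \emph{monotone} if it
is surjective and has connected fibers. The preimage of every connected
set is then connected. The map $q_f$ is monotone, and $\bar f$ has
totally disconnected fibers. Conversely, a monotone map $M\to N$,
followed by an embedding of $N$, has Reeb space $N$.

There are two classical necessary conditions (cf.\ \cite{Sm}). Let
$Q:M\to N$ be a map to a compact connected manifold, and lift it to the
covering $\tilde N$ corresponding to $Q_*\pi_1(M)$. If $Q$ is monotone,
the lift is constant on fibers and descends to a section of
$\tilde N\to N$. Hence $Q$ is $\pi_1$--surjective. If $Q$ is open, the
lift has open and compact image. Hence $\tilde N$ is compact, and
$Q_*\pi_1(M)$ has finite index.

\begin{problem}
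Are these conditions sufficient for $Q$ to be homotopic to an analytic
monotone map, or to an analytic open map?
\end{problem}

\begin{problem}
Which spaces are Reeb spaces of analytic maps on a given closed manifold?
\end{problem}

We use the following theorems of Cartan and Grauert \cite{Ca,Gr}. An
analytic manifold embeds analytically in a Euclidean space, and its sheaf
$\mathcal O$ of analytic functions satisfies $H^1(\mathcal O)=0$. Smooth
maps between analytic manifolds, and smooth sections of analytic vector
bundles, can be approximated by analytic ones in the $C^\infty$ topology.

\section{Cuspidal embedding theorem}\label{s3}

Let $M$ be a closed connected analytic manifold of dimension $m\ge3$.

\begin{dfn}
An injective analytic map $j:M\to\R^L$ is a \emph{cuspidal embedding} if
the following holds at each point. There are analytic coordinates
$(\zeta_1,\dots,\zeta_r,y)\in\C^r\times\R^{m-2r}$ centered at the point,
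with $r\ge0$, and analytic coordinates about its image, in which
\begin{equation}\label{model}
j(\zeta,y)=(w_1,\dots,w_r,y,z_1,\dots,z_r,0),\qquad
w_i=\zeta_i^{k_i},\quad z_i=|\zeta_i|^{2k_i}\zeta_i,
\end{equation}
for some integers $k_i\ge2$.
\end{dfn}

The points where $dj$ has rank $m-2r$ form a submanifold $S_r$ of
codimension $2r$, on which $j$ is an embedding. We put
$Z=\bigcup_{r\ge1}S_r$. For $z=|\zeta|^{2k}\zeta\ne0$, let $A_k(z)$ be
the inverse of the derivative of $z\mapsto w=\zeta^k$. Its norm is
$O(|\zeta|^{k+1})$, so it extends continuously by $A_k(0)=0$. The tangent
planes of $j(M\setminus Z)$ are given in \eqref{model} by
\begin{equation}\label{planes}
dz_i=A_{k_i}(z_i)\,dw_i\qquad(1\le i\le r).
\end{equation}
They therefore extend to a continuous vector bundle
$T_j\subset M\times\R^L$ of rank $m$, with local fiber coordinates
$(dw,dy)$.

\begin{thm}\label{cusp}
Let $E$ be a real vector bundle of rank $m$ over $M$ with
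$w_1(E)=w_1(TM)$. Then $M$ has a cuspidal embedding $j$ with
$T_j\cong E$.
\end{thm}

\begin{rem}
Cuspidal embeddings are a codimension two analogue of the wrinkled
embeddings of Eliashberg and Mishachev \cite{EM3}. For the effect of
branching on tangent bundles, see Brand \cite{Br}. The reduction to plane
bundles below follows Segal \cite{Se} and Becker and Gottlieb \cite{BG}.
The Sylow argument is modeled on the induction theorems for real
representations of finite groups.
\end{rem}

We first recall the transfer in $KO$--theory. Let $e:\Omega\to X$ be a
local diffeomorphism with finite fibers. Represent a compactly supported
class on $\Omega$ by a bundle map $A:E_0\to E_1$ that is invertible
outside a compact set. Choose a bundle $T$ over $X$ and a compactly
supported bundle map $a:e^*T\to E_1$ such that
\begin{equation}\label{index}
T_p\oplus\bigoplus_{e(x)=p}(E_0)_x\longrightarrow
\bigoplus_{e(x)=p}(E_1)_x,\qquad
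(\xi,\eta)\longmapsto(A_x\eta_x-a_x\xi)_x,
\end{equation}
is onto for every $p\in X$. The kernels form a vector bundle, and we put
$e_*[A]=[\ker]-[T]$. For a finite covering this is the usual direct image.
The map $e_*$ equals the Pontryagin--Thom transfer; this is the index
theorem for families with zero-dimensional fibers. Indeed, $e_*$ is
functorial, commutes with multiplication by the Bott class, and is
extension by zero for open embeddings. The open embedding
$\Omega\times\R^l\to X\times\R^l$ that defines the transfer is a
self-embedding isotopic to the identity, followed by
$e\times\mathrm{id}$.

For a Euclidean plane bundle $V$ and $k\ge0$, let $V^{(k)}$ be the plane
bundle associated with the endomorphism of $O(2)$ that raises rotations
to the $k$--th power and fixes complex conjugation. Thus $V^{(1)}=V$ and
$V^{(0)}=1+\det V$. By equivariance, $A_k(z)$ defines a bundle map
$V^{(k)}\to V$ over the total space of $V$, invertible off the zero
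section. For the universal bundle this gives a class
$\tau_k\in\widetilde{KO}(MO(2))$. These classes combine to a class $\tau$
on $Y=\bigvee_{k\ge2}MO(2)$.

For a closed manifold $X$, let $\cG(X)\subset KO(X)$ be the subgroup of
all pullbacks of $\tau$ by stable maps $X_+\to Y$. These subgroups are
preserved by all stable maps, in particular by pullbacks and transfers.

\begin{lem}\label{ko}
The group $\cG(X)$ consists of all classes of rank zero with $w_1=0$.
\end{lem}

\begin{proof}
Since $Y$ is simply connected, elements of $\cG(X)$ vanish on the
$1$--skeleton. So they have rank zero and $w_1=0$. For the converse we may
assume that $X$ is connected.

Let $V$ be a plane bundle over $X$. Its classifying map, followed by the
zero section of $MO(2)$, shows that $V^{(k)}-V\in\cG(X)$ for $k\ge1$.
For $k\ge1$ we also have
\[
(V-2)V^{(k)}=V^{(k+1)}-2V^{(k)}+V^{(k-1)}.
\]
Since $V-2$ is nilpotent, for large $l$ we obtain
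\[
0=(V-2)^lV^{(l)}
 =\sum_{k=0}^{2l}(-1)^k\binom{2l}{k}\bigl(V^{(k)}-V\bigr).
\]
The term $k=0$ has coefficient one, and hence
\begin{equation}\label{plane}
V\equiv1+\det V\pmod{\cG(X)}.
\end{equation}
Let $\cH(X)$ be generated by $\cG(X)$ and the line bundles. It contains
all plane bundles. By \eqref{plane}, line bundles satisfy
$\lambda+\lambda'\equiv1+\lambda\lambda'$. So an element of $\cH(X)$ of
rank zero with $w_1=0$ lies in $\cG(X)$.

Next let $\pi:X'\to X$ be a fiber bundle with compact structure group,
whose fiber is a closed manifold of Euler characteristic $c\ne0$. The
Becker--Gottlieb transfer \cite{BG} is a stable map $t:X_+\to X'_+$ such
that $\pi\circ t$ induces multiplication by $c$ on homology. Thus
$\pi\circ t$ is an equivalence after inverting $c$, and
$\pi\circ t\circ u=c^l\,\mathrm{id}$ for some stable map $u$ and some
$l$. Consequently
\begin{equation}\label{descent}
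\pi^*\xi\in\cG(X')\quad\Longrightarrow\quad c^l\xi\in\cG(X).
\end{equation}

Now let $\xi=E-2b$, where $E$ is an oriented bundle of rank $2b$. The
normalizer of a maximal torus of $O(2b)$ is $O(2)\wr\Sigma_b$, and the
quotient by it has Euler characteristic one. By \eqref{descent} we may
assume that the structure group of $E$ reduces to this normalizer. Then
$E=p_*V$ for a finite covering $p$ of $X$ and a plane bundle $V$.

Fix a prime $\ell$. Pass to a connected covering of $X$ of degree prime
to $\ell$ over which the monodromy of $(p,\det V)$, a subgroup of
$(\Z/2)\wr\Sigma_b$, is an $\ell$--group. Each component of $p$ is now a
tower of cyclic $\ell$--fold coverings.

If $\ell=2$, the direct image of a line bundle under one step of the tower
is a plane bundle, so each step preserves $\cH$. If $\ell$ is odd, then
$V$ is orientable, so $V\in\cG+\Z$. The direct image of $1$ under one step
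is $1$ plus a sum of oriented plane bundles, so each step preserves
$\cG+\Z$. In both cases the pullback of $\xi$ lies in $\cH$, and hence in
$\cG$. By \eqref{descent}, the order of $\xi$ modulo $\cG(X)$ is finite
and prime to $\ell$. As $\ell$ is arbitrary, $\xi\in\cG(X)$.
\end{proof}

By a \emph{branching datum} we mean a self-transverse analytic immersion
$\iota:\tilde Z\to M$ of a closed $(m-2)$--manifold, together with a
locally constant function $k\ge2$ on $\tilde Z$ with integer values. Fix
an analytic metric on $M$. Let $V$ be the normal bundle of $\iota$, and
let $e:\Omega\to M$ be the exponential map on a small open disk bundle of
$V$. The class $\tau$ gives a compactly supported class on $\Omega$,
represented by $A_k$.

\begin{lem}\label{datum}
A branching datum determines an analytic structure $\hat M$ on the
topological manifold $M$ with the following properties.
\begin{enumerate}
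\item The identity is homotopic to an analytic diffeomorphism
$M\to\hat M$.
\item There is a cuspidal embedding $j$ of $\hat M$ with
$[T_j]=[TM]+e_*\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be the tautological section of $V$ over $\Omega$. Define sections
$\zeta$ of $V$ and $w$ of $V^{(k)}$ by $z=|\zeta|^{2k}\zeta$ and
$w=\zeta^k$. They are continuous, and analytic off $\tilde Z$.

Let $p\in M$ and $\iota^{-1}(p)=\{x_1,\dots,x_r\}$. Choose local inverses
$s_i:U_p\to\Omega$ of $e$ with $s_i(p)=x_i$, whose images are disjoint
and cover $\iota^{-1}(U_p)$. Using analytic orthonormal frames, regard the
pullbacks of $z,\zeta,w$ by $s_i$ as complex functions
$z_i,\zeta_i,w_i$. By self-transversality, after shrinking $U_p$ we can
complete the $z_i$ to analytic coordinates $(z_1,\dots,z_r,y)$.

We take $(\zeta_1,\dots,\zeta_r,y)$ as a chart of $\hat M$. These charts
are analytically compatible. Indeed, analytic functions on $M$ are
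analytic in each of them, a change of frame multiplies $\zeta_i$ by an
analytic orthogonal matrix, and $\zeta_i$ is analytic on $M$ wherever
$z_i\ne0$.

In the same way, the equation $z=(|\zeta|^{2k}+t)\zeta$ defines a smooth
structure on $M\times[0,1]$ for which the projection to $t$ is a proper
submersion. Its fiber is $\hat M$ at $t=0$ and $M$ at $t=1$. Ehresmann's
theorem and analytic approximation give (1).

Choose a fiberwise linear analytic map $\beta:V^{(k)}\to\R^l$ over
$\tilde Z$ that is injective on
$\bigoplus_{\iota(x)=p}V_x^{(k)}$ for every $p$. To obtain a smooth one,
cover $\tilde Z$ by finitely many open sets on which $\iota$ is injective
and $V$ is trivial. Use a partition of unity and a separate copy of $\R^2$
for each set. The condition is open, so $\beta$ can be made analytic.

Put $\varphi_p=\sum_i\beta(w)\circ s_i$ on $U_p$. Near a point of
$U_p\cap U_{p'}$, the terms that belong to sheets through that point occur
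in both $\varphi_p$ and $\varphi_{p'}$. All other terms are analytic on
$M$. So $\varphi_p-\varphi_{p'}$ is an analytic cocycle. Since
$H^1(M;\mathcal O)=0$, there is a map $\varphi:M\to\R^l$ such that every
$\varphi-\varphi_p$ is analytic on $U_p$.

Let $j=(j_0,\varphi)$, where $j_0$ is an analytic embedding of $M$. This
map is injective, and locally it has the form
\[
j=\Bigl(j_0(z,y),\ h(z,y)+\sum_i\beta_i(z,y)w_i\Bigr)
\]
with $h$ and $\beta_i$ analytic. By the choice of $\beta$, the right-hand
side is an immersion in the independent variables $(w,y,z)$ near the
origin. Hence $j$ has the form \eqref{model} on $\hat M$.

Finally, take a metric connection $\nabla$ on $V$, and a compactly
supported function $\chi$ on $\Omega$ equal to one near $\tilde Z$.
Consider \eqref{index} with $T=TM$, $A=A_k$ and $a=\chi\nabla z$. It is
onto, by self-transversality at the points $x\in\tilde Z$ and because
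$A_x$ is invertible at the other points. By equivariance, \eqref{planes}
reads $\nabla z=A_k\nabla w$. Send a vector of $T_j$ to its projection
$\xi\in TM$ together with $\eta_x=\chi(x)\nabla w$. This embeds $T_j$ in
the kernel of \eqref{index}. Both bundles have rank $m$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{cusp}}]
By Lemma~\ref{ko}, $[E]-[TM]$ is the pullback of $\tau$ by a stable map
$M_+\to Y$. Every such stable map is the Pontryagin--Thom map of a
codimension two immersion whose components are labeled by the summands of
$Y$ \cite{KS}. After a small regular homotopy, this immersion is a
branching datum. Lemma~\ref{datum} gives $j$ with $T_j$ stably isomorphic
to $E$.

Then $T_j\oplus\R\cong E\oplus\R$. Take a small disk $D$ disjoint from the
datum. Any two nowhere zero sections of a bundle of rank $m+1$ are
homotopic outside $D$. Hence $E$ is obtained from $T_j$ by regluing along
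$\partial D$ by a multiple of the clutching class
$\theta\in\pi_{m-1}(SO(m))$ of $TS^m$.

Adding to the datum a closed submanifold $Z'\subset\Int D$ with $k=2$
replaces $V$ by $V^{(2)}$ on a tube about $Z'$. This reglues $T_j$ by a
class $c(Z')\in\pi_{m-1}(SO(m))$, which we may compute in $S^m$. For the
standard $S^{m-2}\subset S^m$, the resulting bundle is the pullback of
$TS^m$ by the double branched covering $S^m\to S^m$. Thus
$\theta+c(S^{m-2})=2\theta$, that is, $c(S^{m-2})=\theta$. If $m$ is odd,
this suffices, because $2\theta=0$.

If $m$ is even, let $Z'$ be the boundary of a ball with two $1$--handles
in $\R^{m-1}\subset S^m$, so that its Euler characteristic is $-2$. As
$Z'$ is a framed boundary, its Pontryagin--Thom map is null-homotopic. So
$c(Z')$ is stably trivial, and is therefore a multiple of $\theta$. Take a
generic vector field that is tangent to $Z'$ and radial in the normal
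directions. When it is regarded as a section of $T_j$, its indices on $Z'$
are doubled. The Euler number thus changes by $-2$, and $c(Z')=-\theta$.

By adding copies of these submanifolds in disjoint balls we obtain
$T_j\cong E$. Lemma~\ref{datum}~(1) transports $j$ back to $M$.
\end{proof}

\section{Realization}\label{s4}

Let $M$ and $N$ be closed connected analytic manifolds of dimensions $m$
and $n$, not necessarily orientable. We assume that $n\ge2$ and
$d=m-n\ge2$.

\begin{thm}\label{main}
Let $Q:M\to N$ be a continuous map.
\begin{enumerate}
\item The map $Q$ is homotopic to an analytic open monotone map if and
only if $Q_*:\pi_1(M)\to\pi_1(N)$ is surjective.
\item The map $Q$ is homotopic to an analytic open map if and only if
$Q_*\pi_1(M)$ has finite index in $\pi_1(N)$.
\item If $Q$ is monotone, then it is a uniform limit of analytic open
monotone maps.
\end{enumerate}
\end{thm}

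\begin{rem}
For oriented manifolds and $n\le2$, statements (1) and (2) follow from
\cite{GK} by approximating stable maps. Statement (1) is false for $m=n$.
In that case an analytic open monotone map is injective over its regular
values, and hence is a homeomorphism. We do not settle the case $m=n+1$.
\end{rem}

We begin with a class of smooth maps for which connectedness of the fibers
survives approximation. Let $j$ be a cuspidal embedding of $M$, with
singular set $Z$.

\begin{dfn}\label{adapted}
A smooth map $f:M\to N$ is \emph{adapted} to $j$ if
\begin{enumerate}
\item $f=g\circ j$ for a smooth map $g$ defined near $j(M)$, and $dg$ maps
$T_j$ onto $TN$ at every point of $Z$;
\item for every $y\in N$, the set $Z\cap f^{-1}(y)$ is a finite union of
manifolds of dimension at most $d-2$.
\end{enumerate}
Let $R(f)$ be the set of regular points of $f$ in $M\setminus Z$. A
\emph{leaf} of $f$ is a connected component of a set
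$R(f)\cap f^{-1}(y)$. A \emph{saddle} is a point of $M\setminus Z$ where
$df$ has rank $n-1$ and the Hessian on $\ker df$ takes both signs. An
adapted map is \emph{admissible} if all its singular points outside $Z$
are saddles.
\end{dfn}

Since $j$ is an embedding off $Z$, whether a smooth map is adapted depends
only on its germ along $Z$. By the Morse lemma with parameters, near a
saddle there are coordinates in which
\begin{equation}\label{saddle}
f(u,x_1,x_2,x')=\bigl(u,\ x_1x_2+\mu(u,x')\bigr),\qquad u\in\R^{n-1}.
\end{equation}
The singular points lie in $\{x_1=x_2=0\}$. In particular, $R(f)$ is
connected if $f$ is admissible.

\begin{lem}\label{robust}
Let $f$ be admissible.
\begin{enumerate}
\item Some compact subset of $R(f)$ meets every leaf.
\item If every fiber contains at most one leaf, then $f$ is a $C^\infty$
limit of analytic open monotone maps.
\end{enumerate}
\end{lem}

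\begin{proof}
We first study $f$ near a point $p\in Z$. Choose a linear map
$\lambda:\R^L\to\R^d$ and a small closed coordinate ball $D$ about $p$
such that $(dg,\lambda)$ is invertible on $T_j|_D$. Put
\[
H=(f,\lambda\circ j):D\to N\times\R^d.
\]
The map $H$ is an immersion on each $S_r$, so its fibers are countable. By
\eqref{model}, its Jacobian is $\prod|\zeta_i|^{2k_i-2}$ times a nowhere
zero continuous function. Thus each $x\in\Int D$ has arbitrarily small
ball neighborhoods whose boundaries miss $H^{-1}(H(x))$, and on such a
ball $H$ has non-zero degree over $H(x)$. Hence $H$ is open on $\Int D$.

Shrink $D$ so that $H(p)\notin H(\partial D)$. Take a product $W'\times
W''$ of open balls about $H(p)$ whose closure misses $H(\partial D)$. For
$y\in W'$ put
\[
\Gamma_y=\{c\in W''\mid(y,c)\in H(Z\cap D)\}.
\]
This closed set lies in a smooth image of manifolds of dimension at most
$d-2$. So $W''\setminus\Gamma_y$ is dense and path-connected. Fix
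$c\in W''\setminus\Gamma_{f(p)}$, and shrink $W'$ so that the compact set
$D_c=H^{-1}(\overline{W'}\times\{c\})$ misses $Z$.

(1) It suffices to find, for each $p\in M$, a compact subset of $R(f)$
that meets all leaves passing near $p$. This is clear for $p\in R(f)$.
Near a saddle, fix $(u,x')$ and move outward along
$x_1x_2=\mathrm{const}$. This joins a regular point, within its leaf, to
the set $\max(|x_1|,|x_2|)=\delta$, for a fixed small $\delta>0$.

For $p\in Z$, let $x\in H^{-1}(W'\times W'')\setminus Z$ and $y=f(x)$.
Over $\{y\}\times(W''\setminus\Gamma_y)$ the map $H$ is a proper local
diffeomorphism, hence a covering. Move $x$ slightly in its leaf so that
$H(x)$ lies in this set, and lift a path to $(y,c)$. Thus the leaf of $x$
meets $D_c$.

(2) Take analytic maps $g_\nu\to g$ near $j(M)$, and put
$f_\nu=g_\nu\circ j$. We claim that every $p\in M$ has a neighborhood on
which $f_\nu$ is open for all large $\nu$. We also claim that, if
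$p_\nu\to p$, then along a subsequence the fiber component of $f_\nu$
through $p_\nu$ contains a point $p'_\nu$, with $p'_\nu$ converging to a
point of $R(f)$.

Both claims are clear for $p\in R(f)$. At a saddle, $f_\nu$ has the form
\eqref{saddle} on a fixed neighborhood, in coordinates that converge to
those for $f$. Such a map is open, and we find $p'_\nu$ as in (1).

For $p\in Z$, the first paragraph applies to
$H_\nu=(f_\nu,\lambda\circ j)$ for large $\nu$. So $H_\nu$ and $f_\nu$ are
open on $\Int D$. Let $I$ be the segment in
$\{f_\nu(p_\nu)\}\times W''$ from $H_\nu(p_\nu)$ to $(f_\nu(p_\nu),c)$.
It misses $H_\nu(\partial D)$, so $H_\nu^{-1}(I)\to I$ is an open map
from a compact space. Every non-empty closed and open subset therefore
maps onto $I$, and by compactness so does every component. This gives
$p'_\nu$ over $(f_\nu(p_\nu),c)$. These points accumulate in $D_c$, which
proves the claims.

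Thus $f_\nu$ is open, and hence surjective, for large $\nu$. Suppose that
for infinitely many $\nu$ there are points $p_\nu,q_\nu$ in different
components of one fiber. By the second claim we may assume that they
converge to points $p,q\in R(f)$. These lie in one fiber, and so in one
leaf. Take a compact connected domain in this leaf with $p$ and $q$ in its
interior. For large $\nu$, the nearby fibers of $f_\nu$ are graphs over
this domain. So $p_\nu$ and $q_\nu$ are joined in their fiber, a
contradiction.
\end{proof}

We shall join every leaf to a fixed part of $M$ that spreads over all of
$N$. Give $N$ a Riemannian metric, fix a small $\rho>0$, and choose
finitely many points $y_a$ such that the open balls $B(y_a,\rho)$ cover
$N$.

\begin{dfn}
Take the disjoint \emph{blocks} $\bar B(y_a,10\rho)\times D^d$. For each
pair $a<b$ with $\operatorname{dist}(y_a,y_b)\le4\rho$, join the two
blocks by a $1$--handle $\bar B(y_a,3\rho)\times D^{d-1}\times[0,1]$. The
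handles are attached by the identity on the first factor and by disjoint
embeddings $D^{d-1}\to\partial D^d$. Let $U$ be the resulting handlebody
and $\pi:U\to N$ its projection. A \emph{scaffold} for $f$ is a copy of
such a $U$ in $R(f)$ on which $f=\pi$. Its \emph{core} is the union of the
sets $B(y_a,2\rho)\times\Int D^d$.
\end{dfn}

The core has sections over every set of diameter less than $\rho$. Any two
core points over the same point of $N$ are joined in a fiber of $\pi$.
Consequently, every path in $N$, after pauses are inserted, lifts to a path
in $U$ between any prescribed core points over its end points.

\begin{lem}\label{join}
Let $f$ be adapted, and let $O\subset R(f)$ be a connected open set
containing a scaffold. Let $\sigma_i,\sigma'_i:B_i\to O$ be finitely many
smooth sections of $f$ over closed $n$--balls $B_i\subset N$. Suppose that
their images are mutually disjoint and that each $\sigma'_i$ lies in the
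core. Let $K\subset M$ be a finite union of compact $n$--dimensional
submanifolds with corners such that
\begin{enumerate}
\item[(a)] near the image of each section, $K$ lies in the image of an
extension of that section to a neighborhood of $B_i$;
\item[(b)] $K$ misses $\sigma_i(b_i)$ and $\sigma'_i(b_i)$ for some
$b_i\in\partial B_i$.
\end{enumerate}
Then there is a homotopy from $f$ to a smooth map $f'$, supported in a
compact set $C\subset O$ that misses $K$ and the sections, with the
following properties.
\begin{enumerate}
\item The singular points of $f'$ in $C$ are saddles.
\item Every leaf of $f'$ has a point outside $C$. Two points outside $C$
that lie in one leaf of $f$ also lie in one leaf of $f'$.
\item The sections $\sigma_i$ and $\sigma'_i$ are smoothly homotopic
through sections of $f'$ in $R(f')$. These homotopies have disjoint
images, and their intermediate stages miss $K$.
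\end{enumerate}
\end{lem}

\begin{proof}
We first place each pair of sections on a single embedded disk that is
folded by $f$. We omit the index $i$.

Choose a path $\gamma$ in $O$ from a core point to $\sigma(b)$. We take the
initial points for different $i$ to be distinct, and off $K$ and the
sections. After inserting pauses, we find a path $\gamma'$ in the scaffold
from the same point to $\sigma'(b)$ with
$f\circ\gamma'=f\circ\gamma$. Call this common image $\alpha$. The pair
$(\gamma,\gamma')$ is a path in the fiber product $O\times_NO$. This is a
manifold whose projections to $O$ are submersions and whose diagonal has
codimension $d\ge2$.

About the initial point take coordinates
$(u,t,s,v')\in\R^{n-1}\times\R\times\R\times\R^{d-1}$ in which
$f=(u,t)$. We may assume that the two paths begin as
$(0,t,\mp\sqrt t,0)$. We may also assume that they end along the
extensions of $\sigma$ and $\sigma'$, with $\alpha$ reaching $b$
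transversely from outside $B$. Now apply general position in the fiber
product. Since $n\ge2$, the path $\alpha$ becomes an immersion. Since
$n+1<m$, the sets $\gamma_i\cup\gamma'_i$ become disjoint embedded arcs
that miss $K$ and meet the sections only at their end points.

To a ball slightly larger than $B$ attach a thin $n$--dimensional strip
immersed along $\alpha$. Lift the union twice, along $\gamma$ and along
$\gamma'$, so that the lifts extend $\sigma$ and $\sigma'$ as in (a) and
begin as $(u,t,\mp\sqrt t,0)$. Together the lifts form a smoothly embedded
$n$--disk. After trimming it, we parametrize it by
$(u,s)\in D^{n-1}\times[-1,1]$ so that $f=\psi(u,s^2)$ on it. Here $\psi$
is an immersion into $N$ of a neighborhood of $D^{n-1}\times[0,1]$.

Each lift retracts to its initial end, so the fiber coordinates
$(s\pm\sqrt t,v')$, which vanish on it, extend along it. Put $v=t-s^2$ and
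$x=(v,v')\in\R^d$. We obtain coordinates $(u,s,x)$ near the disk in which
the disk is $\{x=0\}$ and
\[
f(u,s,x)=\psi(u,s^2+v).
\]
We regard $B$ as a ball in the interior of $D^{n-1}\times[0,1]$. The
sections are then $(u,t)\mapsto(u,\mp\sqrt t,0)$. The disks for different
$i$ are disjoint. By (a) and (b), $K\subset\{x=0\}$ near each disk.

We now modify $f$. Choose $c<c'<1$ with $t<c$ on $B$. Choose a smooth
function $\chi(u,t)\ge0$ on $D^{n-1}\times[0,1]$, with compact support in
$\Int D^{n-1}\times[0,c']$, such that $\partial_t\chi>-1$, and such that
$\chi(u,0)=c$ for all $u$ in the projection of $B$.

Let $\delta>0$ be small, with $c'+4\delta<1$. Put $x_0=(2\delta,0)$, and
let $\Delta$ be the closed ball of radius $3\delta$ about $x_0$. Let
$\beta(x)$ be a smooth radial function about $x_0$ with $\beta(x_0)=1$,
which has negative radial derivative for $0<|x-x_0|<\delta$ and vanishes
for $|x-x_0|\ge\delta$. On the box $D^{n-1}\times[-1,1]\times\Delta$ put
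\[
f'=\psi(u,F),\qquad F(u,s,x)=s^2+v+\chi(u,s^2)\beta(x).
\]
Scaling the last term gives the homotopy. Let $C$ be the union over $i$ of
the supports of these terms. For small $\delta$ the boxes are disjoint and
$C$ misses $K$.

(1) We have $\partial_sF=2s(1+\beta\,\partial_t\chi)$. So $F$ is strictly
increasing in $|s|$, and at a singular point $s=0$ and
$\partial_s^2F>0$. At such a point $\partial_xF=0$ as well. This forces
$\chi(u,0)>0$, $v'=0$ and $2\delta<v<3\delta$. The Hessian in the
variables $v'$ is then negative definite. Since $d-1\ge1$, the point is a
saddle.

(2) On $C$, both $F$ and $s^2+v$ are less than $1-\delta$. Fix $u$ and a
level $t<1-\delta$. Over each point of
\[
\Delta_t=\{x\in\Delta\mid F(u,0,x)<t\}
\]
the level set $\{F=t\}$ has exactly one point with $s>0$ and one with
$s<0$. Both are regular. From any point of $\Delta_t$, rotate about $x_0$
to the ray $\{v'=0,\ v\le2\delta\}$, and then follow this ray to
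$x_*=(-\delta,0)$. The function $F(u,0,\cdot)$ does not increase on the
way.

Hence a point of the level set with $\pm s>0$ is joined in its leaf to
$p_\pm=(u,\pm\sqrt{t+\delta},x_*)$. A regular point with $s=0$ in the
interior of the box is joined to both $p_+$ and $p_-$. As
$p_\pm\notin C$, this proves the first assertion.

For the second assertion, it suffices to consider a path in a leaf of $f$
that lies in the interior of one box, meets $C$, and has its end points
outside $C$. If $s$ does not vanish on the path, both end points are
joined to the same $p_\pm$ in a leaf of $f'$. If $s$ vanishes somewhere,
then $\{v=t\}$ meets $\Delta$. In this case $p_+$ and $p_-$ are joined in
the part of the level set over $\partial\Delta$, near which $f'=f$. So the
end points again lie in one leaf of $f'$.

(3) Let $(u,t)\in B$ and $|s|\le\sqrt t$. On the segment $v'=0$,
$0\le v\le2\delta$, we have $\partial_vF\ge1$. At its end points,
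\[
F(u,s,0)=s^2\le t,\qquad F(u,s,x_0)\ge F(u,0,x_0)>c>t.
\]
So the segment contains a unique point with $F=t$. This point is regular
and depends smoothly on $(u,t,s)$. It has $v=0$ exactly when
$s=\pm\sqrt t$. Letting $s/\sqrt t$ run through $[-1,1]$ gives the
required homotopy.
\end{proof}

A \emph{wrinkle} is a map that, in suitable source and target coordinates,
is the restriction of
\begin{equation}\label{wrinkle}
(u,z,x)\longmapsto\bigl(u,\ p_u(z)+\kappa(x)\bigr),\qquad
p_u(z)=z^3+3(|u|^2-1)z,
\end{equation}
to an open neighborhood of the disk $\{|u|^2+z^2\le1,\ x=0\}$. Here
$(u,z,x)\in\R^{n-1}\times\R\times\R^d$, and $\kappa$ is a non-degenerate
quadratic form. If $\kappa$ is indefinite, all singular points are
saddles. Otherwise the wrinkle is \emph{definite}, and we may take
$\kappa(x)=|x|^2$.

We use two $h$--principles. Let $X$ be an $m$--manifold and
$\Phi:TX\to TN$ a bundle epimorphism covering a map $f$.
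\begin{enumerate}
\item[(H1)] (Gromov; see \cite[\S7.2]{EM2}.) Let $S\subset X$ be a compact
submanifold of positive codimension, with $\Phi=df$ near $\partial S$. Near
$S$, the map $\Phi$ is homotopic through epimorphisms to the differential
of a submersion. The homotopy can be taken fixed near $\partial S$, and
can be taken to move $f$ arbitrarily little.
\item[(H2)] (Eliashberg--Mishachev \cite[\S1.5]{EM1}.) Suppose that
$\Phi=df$ near a closed set whose complement is relatively compact. Then
$f$ can be uniformly approximated by a map that equals $f$ near this set
and is a submersion outside finitely many disjoint open sets, on each of
which it is a wrinkle. The wrinkles can be made arbitrarily small.
\end{enumerate}

\begin{lem}\label{start}
Let $Q$ be $\pi_1$--surjective. There is a cuspidal embedding $j$ such
that, for every small $\rho$, the map $Q$ is homotopic to an adapted map
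$f$ with the following properties.
\begin{enumerate}
\item The map $f$ has two disjoint scaffolds $U_1$ and $U_2$.
\item Its singular points outside $Z$ belong to finitely many wrinkles.
These have disjoint domains in $M\setminus(Z\cup U_1\cup U_2)$, and images
of diameter less than $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be a line bundle with $w_1(\lambda)=w_1(TM)+Q^*w_1(TN)$. By
Theorem~\ref{cusp}, there is a cuspidal embedding with
\[
T_j\cong Q^*TN\oplus\lambda\oplus\R^{d-1}.
\]
So there is an epimorphism $\Phi:T_j\to TN$ covering $f=Q$. We deform
$\Phi$ through epimorphisms, and identify $T_j$ with $TM$ off $Z$.

Embed two copies of each block as disjoint small balls in $M\setminus Z$,
and deform $f$ so that their centers go to the corresponding points $y_a$.
For each required handle, join the two centers by an arc in
$M\setminus Z$ whose image is homotopic, relative to its ends, to the
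short geodesic from $y_a$ to $y_b$. This is possible because $Q$ is
$\pi_1$--surjective and $Z$ has codimension two.

Thicken the arcs to disjoint handles. Orientations can be matched by
composing one attaching embedding with a reflection of $D^{d-1}$. The
resulting handlebodies $U_1,U_2$ retract to graphs, on which $f$ is
homotopic to $\pi$. We may therefore deform $\Phi$ so that $f=\pi$ near
$U_1\cup U_2$, where $\pi$ is extended slightly as a submersion. The space
of epimorphisms $\R^m\to\R^n$ is simply connected, since $d\ge2$. So we
may also arrange that $\Phi=df$ there.

Next we arrange that $\Phi=dg|_{T_j}$ near $Z$, for a smooth map $g$
defined near $j(Z)$. Put $Z_r=\bigcup_{i\ge r}S_i$, and suppose that this
has been done near $Z_{r+1}$, where $r\ge1$. Choose a compact domain
$S\subset S_r$ such that it holds near $Z_r\setminus\Int S$. Along $S_r$
the bundle $T_j$ is smooth and contains the tangent bundle of $j(S_r)$.
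Hence there is a smooth $m$--dimensional submanifold $X\subset\R^L$ that
contains $j(S)$ and is tangent to $T_j$ along it. (This device is used in
\cite{EM3}.)

Extend $\Phi|_S$ to an epimorphism on $TX$ near $j(S)$ that equals
$d(g|_X)$ near $j(\partial S)$, and apply (H1). Extend the resulting
submersion to a neighborhood of $j(S)$ in $\R^L$ so that it equals $g$
near $j(\partial S)$. Together with the old germ along
$j(Z_r\setminus\Int S)$, this defines a new $g$ near $j(Z_r)$. Along
$Z_r$, and therefore near $Z_r$, the map $dg|_{T_j}$ is an epimorphism
homotopic to $\Phi$. Cutting off this homotopy completes the induction.

Perturb $g$ so that its restrictions to the manifolds $j(S_r)$, $r\ge1$,
are multijet transverse. The points of $S_r$ where $f|_{S_r}$ has rank
less than $n$ form a stratified set of dimension at most $n-1$. No $n+1$
of them have the same image, because $(n+1)(n-1)<n^2$. Thus every fiber of
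$f|_{S_r}$ is a manifold of dimension $d-2r$, possibly empty, together
with finitely many points. This gives Definition~\ref{adapted}~(2).

Finally, apply (H2) on $M\setminus(Z\cup U_1\cup U_2)$, keeping $f$ fixed
near $Z\cup U_1\cup U_2$.
\end{proof}

The next lemma is a form of Smale's trading of $0$--handles for
$2$--handles, with $n-1$ parameters.

\begin{lem}\label{cancel}
The map $f$ of Lemma~\textup{\ref{start}} is homotopic to an admissible
map by a homotopy fixed near $Z\cup U_2$.
\end{lem}

\begin{proof}
Consider a definite wrinkle, in the coordinates \eqref{wrinkle}. Choose a
small $\varepsilon>0$ and smooth positive functions $r(u),h(u)$ on
$|u|\le1+3\varepsilon$ such that $r(u)^2>1-|u|^2$, and such that
$|p_u(z)|<h(u)$ for $|z|\le r(u)$. We can choose them so that the sets
\[
\Sigma=\{|u|\le1+3\varepsilon,\ |z|\le r(u),\ x=0\},\qquad
\Lambda=\{|u|\le1+3\varepsilon,\ |t|\le h(u)\}
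\]
are arbitrarily close to the disk of the wrinkle and to its image. They
then lie in the source and target charts, and $\Lambda$ has diameter less
than $\rho$.

Choose a section $\sigma^+$ over $\Lambda$ in the core of $U_1$, with
constant $D^d$--coordinate. Use different constants for different
wrinkles. Let $B\subset\Lambda$ be a thin ball neighborhood of the disk
\[
\{(u,p_u(-r(u)))\mid|u|\le1+2\varepsilon\}.
\]
Since $p'_u(-r(u))>0$, there is a section $\sigma:B\to\{x=0\}$ near
$z=-r(u)$. Put $\sigma'=\sigma^+|_B$.

Apply Lemma~\ref{join} to these pairs for all definite wrinkles at once.
We take $O=R(f)\setminus U_2$. It is connected, because $U_2$ is a regular
neighborhood of a graph and $M\setminus R(f)$ has codimension at least
two. We take for $K$ the union of the parts of the sets $\Sigma$ and
$\sigma^+(\Lambda)$ where $|u|\le1+\varepsilon$. Condition (a) is clear,
and (b) holds at any point of $\partial B$ with $|u|>1+\varepsilon$. The
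new map $f'$ equals $f$ near $K$ and the sections, and its new singular
points are saddles.

From now on let $|u|\le1+\varepsilon$. Define a section of $f'$ over the
region $-h(u)\le t\le p_u(-r(u))$ as follows. At the top it is $\sigma$.
As $t$ decreases, while $(u,t)$ is still in $B$, it runs through the
homotopy of Lemma~\ref{join}~(3). After that it is $\sigma^+$. This
section lies in $R(f')$ and meets $\Sigma$ only along $z=-r(u)$. It
prolongs $\Sigma$ to an embedded strip, and the strips of different
wrinkles are disjoint.

Extend $p_u$ with positive derivative to an interval $[z_-(u),r(u)]$, so
that $p_u(z_-(u))=-h(u)$. Along the added section, extend $x$ to fiber
coordinates that vanish on it, and define $z$ by $p_u(z)=t-|x|^2$. Near
the whole strip we then have
\[
f'(u,z,x)=\bigl(u,\ p_u(z)+|x|^2\bigr).
\]

The function $p_u$ now has a strict minimum at the left end of its
interval, and has positive derivative at both ends. Hence there is a
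function $q_u\ge0$, supported in the open interval, with
$(p_u-q_u)'>0$. For $|u|>1$ we may take $q_u=0$. A choice for one $u$ works
for nearby $u$, and the conditions are convex. A partition of unity
therefore gives a smooth family $q_u(z)$ with compact support in the
interior of the strip.

Let $\omega$ be a non-increasing cut-off function on $[0,\infty)$ with
$\omega(0)=1$ and small support. Replace the last component of $f'$ by
\[
p_u(z)+|x|^2-q_u(z)\,\omega(|x|^2).
\]
Its $x$--gradient is $2x(1-q_u\omega')$, which vanishes only at $x=0$.
There its $z$--derivative is positive. The wrinkle has thus been removed,
and no singular point has been created.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Necessity in (1) and (2) was shown in \S\ref{s2}. Sufficiency in (2)
follows from (1), applied to the lift of $Q$ to a finite covering of $N$.

Let $Q$ be $\pi_1$--surjective. By Lemmas~\ref{start} and \ref{cancel}, it
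is homotopic to an admissible map $f$ with a scaffold $U_2$. Cover the
compact set of Lemma~\ref{robust}~(1) by the interiors of finitely many
compact charts $W\times D^d\subset R(f)$ on which $f$ is the projection.
For small $\eta>0$, cover $N$ by closed balls of radius $\eta$, each of
which meets a number of the others that is bounded independently of
$\eta$.

For each chart and each of these balls $B$ with $B\subset W$, choose two
sections over $B$ with constant $D^d$--coordinate. The first, $\sigma$,
lies in the chart. The second, $\sigma'$, lies in the core of $U_2$. If
$\eta$ is small, every leaf meets one of the sections $\sigma$.

We can choose all these sections, one after another, to be disjoint.
Indeed, each has diameter $O(\eta)$ and has to avoid a bounded number of
earlier ones. This excludes only a bounded number of subsets of $D^d$ of
diameter $O(\eta)$.

Apply Lemma~\ref{join} with $O=R(f)$ and $K=\emptyset$. The resulting map
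$f'$ is admissible. By part (2) of that lemma, every leaf of $f'$ meets
some $\sigma$. By part (3), it also meets the corresponding $\sigma'$.
Over a given point of $N$, all the sections $\sigma'$ lie in one leaf of
$f$, and hence in one leaf of $f'$. So every fiber of $f'$ contains at
most one leaf. Lemma~\ref{robust}~(2) now proves (1).

For (3), let $Q$ be monotone. We check that the construction can be
carried out so as to move $Q$ by $O(\rho)$. The open sets
$Q^{-1}(B(y_a,\rho))$ and $Q^{-1}(B(y_a,5\rho))$ are non-empty and
connected. In Lemma~\ref{start}, place the blocks with index $a$ in the
first set, and the arcs from $a$ to $b$ in the second. Make the scaffolds
very thin neighborhoods of their graphs. On them $Q$ and $\pi$ differ by
$O(\rho)$, and we deform one to the other along short geodesics. The other
steps of that lemma move the map arbitrarily little.

Every point of $M$ is joined to each of the two cores by a path in some
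$Q^{-1}(B(y_a,\rho))$. If its end points lie outside $U_2$, we can move
this path off the graph of $U_2$, and then push it slightly so that it
misses $U_2$. By general position it can also be made to miss the
singular set. Thus, in both applications of Lemma~\ref{join}, the paths
$\gamma$ can be chosen with images of diameter $O(\rho)$. Each $\psi$ then
has image of diameter $O(\rho)$, and this bounds the modification. The
cancellations in Lemma~\ref{cancel} take place over small neighborhoods
of the sets $\Lambda$, and the final approximation is arbitrarily close.
Letting $\rho\to0$ proves (3).
\end{proof}

\begin{cor}\label{reeb}
Let $P$ be a compact connected smooth manifold with $2\le\dim P\le m-2$.
If $\partial P\ne\emptyset$, assume that $\dim P\le m-3$. Then $P$ is
homeomorphic to the Reeb space of an analytic map $f$ from $M$ to a
Euclidean space if and only if there is a $\pi_1$--surjective map
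$Q:M\to P$. Moreover, $q_f$ can be taken homotopic to any such $Q$.
\end{cor}

\begin{proof}
Necessity was shown in \S\ref{s2}. If $P$ is closed, give it an analytic
structure and compose the map of Theorem~\ref{main}~(1) with an analytic
embedding.

Otherwise write $P=\{h\ge0\}$, where $h$ is an analytic function on a
closed analytic manifold, with regular value $0$. The set
$N=\{(x,z)\in P\times\C\mid h(x)=|z|^2\}$ is a closed analytic manifold,
diffeomorphic to $\partial(P\times D^2)$. Its projection to $P$ is
analytic and monotone. The projection has the section
$x\mapsto(x,\sqrt{h(x)})$, which is $\pi_1$--surjective because
$\partial P\ne\emptyset$. Apply the theorem to $Q$ followed by this
section, and then project to $P$ and embed.
\end{proof}

\section{Non-realization}\label{s5}

Take three $2$--disks, any two of which meet in a single boundary point,
the three points being distinct. Let $P$ be the cone on their union. Then
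$P$ is a contractible polyhedron consisting of three $3$--balls
$P_1,P_2,P_3$, any two of which meet in an arc. By \cite{Wa}, it is a
monotone image of every closed connected smooth manifold of dimension at
least three.

\begin{thm}\label{poly}
Let $M$ be a closed connected analytic manifold with $H^1(M;\Z/2)=0$. Then
no analytic map $f:M\to\R^l$ has Reeb space homeomorphic to $P$.
\end{thm}

\begin{proof}
Suppose that $W_f=P$, and put $q=q_f$ and $m=\dim M$. We use two facts. If
$f$ has rank $r$ at a point of a submanifold, then $q$ is injective on some
$r$--disk in that submanifold through the point. Also, $\bar f$ does not
lower the dimension of compact sets, since its fibers are totally
disconnected.

These facts show that the maximal rank of $f$ is $3$. Let $\Sigma$ be the
proper analytic subset where the rank is smaller. An open $3$--disk in $P$
is not separated by the three arcs. So it lies in one $P_i$, and by
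invariance of domain it lies in $\Int P_i$. Thus each point of
$M\setminus\Sigma$ is mapped into some $\Int P_i$. We call $i$ its
\emph{label}; the label is locally constant.

Decompose $\Sigma$ into its finitely many irreducible components in the
sense of Whitney and Bruhat \cite{WB}. On the $(m-1)$--dimensional regular
part of one component, the rank of $f$ is constant outside a set of
smaller dimension, by irreducibility of the complexification. For $r=0,1$,
let $Y_r$ be the closure of the union of those regular parts on which this
rank is $r$. These are compact subanalytic sets. The set $q(Y_0)$ is
finite, and $\dim q(Y_1)\le\dim f(Y_1)\le1$.

Every analytic set has a fundamental class modulo $2$ \cite{BH}. So $Y_1$
is an $(m-1)$--cycle modulo $2$, and by hypothesis it bounds. Hence there
is a locally constant sign on $M\setminus Y_1$ that changes across the
generic points of $Y_1$.

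The set $\Int P_i\setminus q(Y_1)$ is connected, and therefore so is its
preimage. The sign has a constant value $\epsilon_i$ there. This preimage
contains a dense subset of the points with label $i$, because $f$ has rank
$3$ at those points. So all points with label $i$ have sign $\epsilon_i$.

Let $i\ne k$. Choose a connected open set $W\subset P$ that meets the arc
$P_i\cap P_k$, and that misses the third ball and $q(Y_0)$. The connected
open set $q^{-1}(W)$ contains points with both labels $i$ and $k$. A
generic path in it between two such points crosses $\Sigma$ finitely many
times, at generic points of its $(m-1)$--dimensional part. At one crossing
the label changes.

Near that crossing, $\Sigma$ is a smooth hypersurface that $q$ maps into
the arc $P_i\cap P_k$. The rank of $f$ on this hypersurface is therefore
at most $1$. It is not $0$, by the choice of $W$. Thus the crossing lies
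on $Y_1$, and $\epsilon_i\ne\epsilon_k$. Three signs cannot be pairwise
distinct, so we have a contradiction.
\end{proof}

We end by showing that the maps in Theorem~\ref{main} cannot in general be
generic. A \emph{definite fold} is a singular point with the normal form
$(u,x)\mapsto(u,|x|^2)$.

\begin{prop}\label{generic}
Let $d\ge2$, let $b=2^s-2\ge2d+1$, and put $M=(\R P^b)^b$ and $n=b^2-d$.
The maps that have a definite fold form an open dense subset of
$C^\infty(M,S^n)$. None of them is open or monotone.
\end{prop}

\begin{proof}
Let $f:M\to S^n$ be smooth, and let $a_1,\dots,a_b$ be the standard
generators of $H^1(M;\Z/2)$. Then $w(f^*TS^n-TM)=\prod_i(1+a_i)$. By the
Thom--Porteous formula \cite{Po}, if $df$ has corank at most $d$
everywhere, then
\[
\det\bigl(w_{d+1+i-k}(f^*TS^n-TM)\bigr)_{1\le i,k\le2d+1}=0.
\]
This determinant is a Schur polynomial in which the non-zero monomial
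$(a_1\cdots a_{d+1})^{2d+1}$ has coefficient one. Hence at some point $p$
we have $\dim\ker df_p\ge2d+1$.

Write $f=(f',f_n)$ in local coordinates, with $(df_n)_p=0$. After a small
perturbation, the Hessian of $f_n$ is non-degenerate on $\ker df_p$. It is
then definite on a subspace $V\subset\ker df_p$ of dimension $d+1$. A small
perturbation of $df'_p$ makes its kernel equal to $V$. Now $p$ is a
definite fold. This proves density, and openness follows from the
stability of folds.

A map $f$ with a definite fold at $p$ is not open. If it were monotone,
its fiber through $p$ would be $\{p\}$. By compactness and surjectivity,
every neighborhood of $p$ would then map onto a neighborhood of $f(p)$.
This contradicts the normal form.
\end{proof}

\begin{rem}
The comparison of index and corank in this proof is the one that occurs in
Agrachev's second order criterion for openness \cite[Chapter~20]{AS}.
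\end{rem}

\end{document}
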